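\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Te}{\mathbb T_{\frac12}}
\newcommand{\SDH}{\mathcal{SDH}_{\Z/t}(\ca)}
\newcommand{\SDHe}{\mathcal{SDH}_{\Z/t,\frac12}(\ca)}
\newcommand{\DHt}{\mathcal{DH}_{\Z/t}(\ca)}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
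\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Semi-derived Ringel-Hall algebras in odd period]{A Factorization of
Semi-derived Ringel-Hall Algebras and the Odd-Periodic Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ca$ be a hereditary abelian category over a finite field, with finite
$\Hom$ and $\Ext^1$, and let $t$ be odd. Lin and Peng embedded the derived Hall
algebra of the $t$-periodic relative derived category of $\ca$ in the extended
semi-derived Ringel-Hall algebra. We give a short, self-contained proof of their
theorem by constructing a homomorphism in the opposite direction. A single
counting formula shows that the extended semi-derived Ringel-Hall algebra is the
tensor product of the extended quantum torus and the derived Hall algebra. The
embedding is the inclusion of the second factor.
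\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Ringel \cite{R} and Green \cite{Gr}, counting extensions of
quiver representations over a finite field produces one half of a quantum group.
The search for the other half led to two kinds of Hall algebras of complexes.
Derived Hall algebras count triangles. They are due to To\"en \cite{T} and to
Xiao and Xu \cite{XX}, and in odd period to Xu and Chen \cite{XC}. Semi-derived
Hall algebras count short exact sequences and invert the acyclic complexes. They
originate with Bridgeland \cite{Br} and Gorsky \cite{Gor1,Gor2}, and Lu and Peng
\cite{LuP} constructed them for hereditary categories that need not have enough
projectives.

The two kinds have often been compared. After a twist, the semi-derived algebra
tends to split as a torus tensored with the derived algebra. Results of this
form are due to Gorsky \cite{Gor1,Gor2}, to Lin and Peng \cite{LinP0} for
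bounded complexes over a hereditary category, and to Chen, Lin and Ruan
\cite{CLR} in period one. Sheng, Chen and Xu made a comparison for Frobenius
categories with odd-periodic stable category (see the introduction of
\cite{LinP}). More general Hall algebras of triangulated categories, with
further comparisons, can be found in \cite{GH,CDX}.

For any finitary hereditary category $\ca$ and any odd $t$, Lin and Peng
\cite[Theorem 5.6]{LinP} embedded the derived Hall algebra $\DHt$ in the
extended semi-derived Ringel-Hall algebra $\SDHe$. They establish a basis of the
semi-derived algebra and presentations of both algebras, and then check the
relations. Zhang, Zhang and Zhu \cite{ZZZ} later defined an embedding on all
basis elements, with values in an explicit model of a twisted form of $\SDHe$.
Their proof starts from the multiplication formulas and comparison theorems of
Zhang \cite{Z} and matches the exponents of $\sqrt q$ in a long calculation.

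The purpose of this paper is to give a simpler proof of the theorem of Lin and
Peng. We start from the Ringel-Hall algebra of all $\Z/t$-graded complexes,
before any quotient is taken. To a complex we assign its class in the derived
category, tensored with an element of the extended quantum torus that records
the classes of its components. One counting formula, valid for an arbitrary pair
of complexes (Proposition \ref{prop count}), says that this assignment is
multiplicative. It then passes at once to $\SDHe$, where it takes a spanning set
to a basis. So it is an isomorphism, and its inverse restricts to the embedding.
The argument needs no presentation, no prior basis theorem, no covering by
bounded complexes and no use of Green's formula, and it treats all odd $t$
together. We assume only standard homological algebra and the associativity of
the Ringel-Hall algebra of an abelian category.

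The idea of comparing the two products through the map from extensions to
triangles follows Gorsky. The preliminary results up to Proposition
\ref{prop acyclic} are known from \cite{LuP,LinP}, and we prove them here. The
proof of Proposition \ref{prop count} borrows two steps from
\cite[Proposition 5.5]{LinP}, as indicated there. What we add is the counting
formula for arbitrary complexes, the resulting factorization for every odd $t$
with no twist of either product, and a short uniform proof of Proposition
\ref{prop acyclic}.

Section \ref{sec extensions} contains the homological algebra and ends with the
counting formula. Sections \ref{sec semi} and \ref{sec derived} introduce the
two Hall algebras and give generators for them. In Section \ref{sec main} we
prove the factorization and read off the embedding theorem.

\section{Extensions of \texorpdfstring{$\Z/t$}{Z/t}-graded complexes}
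\label{sec extensions}

We fix an odd integer $t>0$ and a field $k$ with $q$ elements, and put
$v=\sqrt q$. The category $\ca$ is essentially small, abelian and $k$-linear,
its groups $\Hom$ and $\Ext^1$ are finite, and $\Ext^2_\ca=0$. All extension
groups are taken in the sense of Yoneda.

\subsection{Complexes and their classes}

Write $\cc=\cc_{\Z/t}(\ca)$ for the abelian category of complexes
$M=(M^i,d^i\colon M^i\to M^{i+1})_{i\in\Z/t}$. Its relative derived category
$\cd=\cd_{\Z/t}(\ca)$ is the triangulated category obtained from the homotopy
category by inverting quasi-isomorphisms. Every complex is a subobject and a
quotient of an acyclic one, namely of $\Cone(1_M)$ and of $\Cone(1_{M[-1]})$.

An extension $\xi\colon 0\to N\to L_\xi\to M\to0$ gives a triangle in $\cd$. The
third morphism of this triangle defines a natural additive map
\[
\delta\colon\Ext^1_\cc(M,N)\longrightarrow\Hom_\cd(M,N[1]).
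\]
The degreewise split extensions have middle term $N\oplus M$ with differential
$\left(\begin{smallmatrix}d&w\\0&d\end{smallmatrix}\right)$, where
$w\colon M\to N[1]$ is any chain map, and $\delta$ sends such an extension to
$\pm w$. Thus the image of $\delta$ contains all chain maps. These finitely many
extensions form the kernel of
$\Ext^1_\cc(M,N)\to\prod_i\Ext^1_\ca(M^i,N^i)$, so $\Ext^1_\cc(M,N)$ is finite.
Put
\[
e(M,N)=\frac{|\Hom_\cc(M,N)|}{|\Ext^1_\cc(M,N)|}.
\]

Let $\cg=\ca^{t}$ be the hereditary abelian category of $\Z/t$-graded objects.
We identify its objects with the complexes with zero differential, but
$\Ext_\cg$ always refers to extensions inside $\cg$. The stalk complex with
$A\in\ca$ in degree $i$ is $U_{A,i}$. For $M\in\cc$, the subcomplexes
$\im d_M\subseteq\Ker d_M$ lie in $\cg$, and so do
\[
H(M)=\Ker d_M/\im d_M,\qquad \ol M=M/\im d_M,\qquad
M/\Ker d_M\cong(\im d_M)[1].
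\]

Let $\Gamma=K_0(\cg)=K_0(\ca)^{t}$, with the shift
$(\sigma\alpha)^i=\alpha^{i+1}$. A complex has two classes in $\Gamma$, namely
$\wh M=(\wh{M^i})_i$ and $b(M)=\wh{\im d_M}$. They are related by
\begin{equation}\label{eq class}
\wh M=\wh{H(M)}+(1+\sigma)\,b(M).
\end{equation}
For $X\in\cg$ we have $b(\Cone(1_X))=\wh X$. The Euler form of $\cg$ is the
$\sigma$-invariant bimultiplicative form on $\Gamma$ given by
\[
\langle\wh X,\wh Y\rangle=\frac{|\Hom_\cg(X,Y)|}{|\Ext^1_\cg(X,Y)|}
\qquad(X,Y\in\cg).
\]
It is the product over all degrees of the Euler form of $\ca$, which is written
in the same way. Finally, set
\[
s=1-\sigma+\sigma^2-\dots+\sigma^{t-1},\qquad
\omega(\alpha,\beta)=\sqrt{\langle\alpha,s\beta\rangle}.
\]
Since $t$ is odd, $s(1+\sigma)=(1+\sigma)s=2$. Also
$\langle(1+\sigma)\alpha,\gamma\rangle=\langle\sigma\alpha,(1+\sigma)\gamma\rangle$
by $\sigma$-invariance. Hence
\begin{equation}\label{eq omega}
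\omega((1+\sigma)\alpha,\beta)=\langle\sigma\alpha,\beta\rangle,\qquad
\omega(\alpha,(1+\sigma)\beta)=\langle\alpha,\beta\rangle.
\end{equation}

The first lemma is proved by the classical argument for hereditary categories;
compare \cite[Proposition 2.2]{LinP}.

\begin{lemma}\label{lem formal}
For each $M\in\cc$ there are quasi-isomorphisms $M\leftarrow X\to H(M)$.
\end{lemma}

\begin{proof}
The functor $\Ext^1_\cg(H(M),-)$ is right exact. So the extension
$0\to\im d_M\to\Ker d_M\to H(M)\to0$ is the push-out, along the epimorphism
$d_M\colon M[-1]\to\im d_M$, of an extension of graded objects
\[
0\to M[-1]\xrightarrow{\,l\,}E\xrightarrow{\,p\,}H(M)\to0.
\]
This gives $g\colon E\to\Ker d_M$ which satisfies $gl=d_M$ and induces the
identity of $H(M)$. Let $X=M\oplus E$ with differential
$\left(\begin{smallmatrix}0&0\\l&0\end{smallmatrix}\right)$. Its homology is the
cokernel of $l$, and the chain maps $(1,g)\colon X\to M$ and
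$(0,p)\colon X\to H(M)$ both identify this cokernel with $H(M)$.
\end{proof}

\subsection{Acyclic complexes}

An acyclic complex behaves like a flat module over the dual numbers, with
$M\mapsto\ol M$ as reduction to the residue field. The next two proofs imitate
the usual change of rings for such modules.

\begin{lemma}\label{lem exact}
Let $K$ be acyclic. The functor $M\mapsto\ol M$ preserves exact sequences
$0\to N\to L\to K\to0$, and the functor $M\mapsto\Ker d_M$ preserves exact
sequences $0\to K\to L\to N\to0$. In both cases $b(L)=b(K)+b(N)$.
\end{lemma}

\begin{proof}
The first functor is a cokernel, so it is right exact. The differential induces
a natural exact sequence $0\to H(M)\to\ol M\to M[1]$. Since $H(N)\to H(L)$ and
$N[1]\to L[1]$ are monomorphisms, so is $\ol N\to\ol L$. The second assertion is
dual. The last follows because $\ol M$ and $\Ker d_M$ have classes $\wh M-b(M)$
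and $\wh M-\sigma b(M)$.
\end{proof}

\begin{proposition}\label{prop acyclic}
Let $K,M\in\cc$ with $K$ acyclic. Then $\Ext^2_\cc(K,M)$ and $\Ext^2_\cc(M,K)$
vanish, and
\begin{align*}
e(K,M)&=\langle\sigma b(K),\wh M\rangle=\omega(\wh K,\wh M),\\
e(M,K)&=\langle\wh M,b(K)\rangle=\omega(\wh M,\wh K).
\end{align*}
\end{proposition}

\begin{proof}
The equalities on the right follow from \eqref{eq class} and \eqref{eq omega}.
For the rest, suppose first that $M\in\cg$. Then
$\Hom_\cc(K,M)=\Hom_\cg(\ol K,M)$. By Lemma \ref{lem exact}, an extension
$0\to M\to L\to K\to0$ yields an extension $0\to M\to\ol L\to\ol K\to0$ in
$\cg$, and it is the pull-back of the latter along $K\to\ol K$. Conversely, if
$L$ is the pull-back of an extension $E$ of $\ol K$ by $M$ in $\cg$, then
$L\to E$ induces an equivalence of extensions $\ol L\to E$. Thus
$\Ext^1_\cc(K,M)\cong\Ext^1_\cg(\ol K,M)$. As $\ol K$ has class $\sigma b(K)$,
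this gives the value of $e(K,M)$.

Represent an element of $\Ext^2_\cc(K,M)$ by $0\to M\to P\to Q\to K\to0$. Pulling
$P\to Q$ back along an epimorphism from an acyclic complex onto $Q$ does not
change the element, so we may assume that $Q$ is acyclic. Then $K'=\Ker(Q\to K)$
is acyclic as well. Lemma \ref{lem exact} applies to $0\to M\to P\to K'\to0$ and
to $0\to K'\to Q\to K\to0$, and shows that
\[
0\to M\to\ol P\to\ol Q\to\ol K\to0
\]
is exact. Our element is the pull-back of the class of this sequence, which is
already zero in $\Ext^2_\cg(\ol K,M)=0$.

An arbitrary $M$ is an extension of $M/\Ker d_M\in\cg$ by $\Ker d_M\in\cg$. The
long exact sequence of $\Hom_\cc(K,-)$ now gives $\Ext^2_\cc(K,M)=0$ and
\[
e(K,M)=e(K,\Ker d_M)\,e(K,M/\Ker d_M)=\langle\sigma b(K),\wh M\rangle.
\]
The assertions about the pair $(M,K)$ are dual, with $\Ker d_K$, of class
$b(K)$, in place of $\ol K$.
\end{proof}

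\subsection{The counting formula}

In the next proof, the devices used for the surjectivity of $\delta$ and for its
injectivity on $\cg$ come from \cite[Proposition 5.5]{LinP}, which treats
complexes with zero differential.

\begin{proposition}\label{prop count}
For all $M,N\in\cc$ the map $\delta\colon\Ext^1_\cc(M,N)\to\Hom_\cd(M,N[1])$ is
surjective. In particular, $\cd$ has finite morphism spaces. Setting
$\{M,N\}=\prod_{i=0}^{t-1}|\Hom_\cd(M[i],N)|^{(-1)^i}$, we have
\begin{equation}\label{eq count}
\frac{|\Hom_\cc(M,N)|}{|\Ker\delta|}=\omega(\wh M,\wh N)\sqrt{\{M,N\}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u\colon X\to M$ be a quasi-isomorphism. A monomorphism $j\colon X\to C$
with $C$ acyclic gives an exact sequence
\[
0\to X\xrightarrow{\binom uj}M\oplus C\to K\to0
\]
with $K$ acyclic. Apply $\Hom_\cc(-,N)$. Since $\Ext^2_\cc(K,N)=0$, we get an
exact sequence of six terms that ends with a surjection
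\begin{equation}\label{eq onto}
\Ext^1_\cc(M,N)\oplus\Ext^1_\cc(C,N)\twoheadrightarrow\Ext^1_\cc(X,N).
\end{equation}

Every morphism $M\to N[1]$ in $\cd$ has the form $wu^{-1}$, for some such $u$
and some chain map $w\colon X\to N[1]$. Write $w=\delta(\eta)$, and use
\eqref{eq onto} to write $\eta=u^*\xi+j^*\zeta$. As $C$ is zero in $\cd$, we get
$w=\delta(\xi)u$. Hence $\delta$ is surjective, and \eqref{eq count} is
equivalent to
\begin{equation}\label{eq ratio}
\frac{e(M,N)}{\omega(\wh M,\wh N)}=\frac{\sqrt{\{M,N\}}}{|\Hom_\cd(M,N[1])|}.
\end{equation}

The same six terms give $e(M,N)\,e(C,N)=e(X,N)\,e(K,N)$. The form $\omega$
satisfies the corresponding identity, and by Proposition \ref{prop acyclic} it
agrees with $e$ on the pairs $(C,N)$ and $(K,N)$. So the left side of
\eqref{eq ratio} is invariant under quasi-isomorphisms in the first variable
and, dually, in the second. The right side is invariant too. By Lemma
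\ref{lem formal} we may therefore assume that $M,N\in\cg$.

An extension $\xi$ of $M$ by $N$ in $\cc$ now amounts to an extension
$0\to N\xrightarrow{f}L\xrightarrow{g}M\to0$ in $\cg$ together with an arbitrary
morphism $c\colon M\to N[1]$. The differential is $d_L=fcg$, and $c$ is the
connecting map in homology. Thus
\[
|\Ext^1_\cc(M,N)|=|\Ext^1_\cg(M,N)|\,|\Hom_\cg(M,N[1])|.
\]
If $\delta(\xi)=0$, then $g$ has a section in $\cd$, so $H(g)$ has a section in
$\cg$. This forces $c=0$, whence $H(g)=g$ and $\xi=0$. So $\delta$ is bijective
for every pair of objects of $\cg$.

For $i\in\Z/t$ put $h_i=|\Hom_\cg(M,N[i])|$ and $x_i=|\Ext^1_\cg(M,N[i])|$. We
have just shown that $|\Hom_\cd(M,N[i+1])|=x_ih_{i+1}$. Replacing $i$ by $t-1-i$
in the definition of $\{M,N\}$, we obtain
\[
\omega(\wh M,\wh N)^2\,\{M,N\}
=\prod_{i=0}^{t-1}\Bigl(\frac{h_i}{x_i}\Bigr)^{(-1)^i}
 \prod_{i=0}^{t-1}(x_ih_{i+1})^{(-1)^i}
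=h_0h_t=|\Hom_\cc(M,N)|^2.
\]
Since $\Ker\delta=0$, this is \eqref{eq count}.
\end{proof}

\section{Semi-derived Ringel-Hall algebras and the quantum torus}
\label{sec semi}

The Ringel-Hall algebra $\ch(\cc)$ is the associative $\Q$-algebra with basis
the isomorphism classes $[M]$ of $\cc$, unit $[0]$ and product
\[
[M]\diamond[N]=\frac1{|\Hom_\cc(M,N)|}\sum_{\xi\in\Ext^1_\cc(M,N)}[L_\xi];
\]
see \cite{R,Br}. Let $J$ be its ideal generated by the elements $[M]-[N]$ with
$H(M)\cong H(N)$ and $b(M)=b(N)$. By \eqref{eq class}, the quotient $\ch(\cc)/J$
is $\Gamma$-graded, with $[M]$ in degree $\wh M$.

If $K$ is acyclic, then by Lemma \ref{lem exact} every extension of $K$ by $M$,
or of $M$ by $K$, is congruent to $[K\oplus M]$ modulo $J$. So Proposition
\ref{prop acyclic} gives
\begin{equation}\label{eq normal}
\omega(\wh K,\wh M)\,[K]\diamond[M]=[K\oplus M]
=\omega(\wh M,\wh K)\,[M]\diamond[K]
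\end{equation}
in $\ch(\cc)/J$. Thus the elements $r[K]$, with $r\in\Q^\times$ and $K$ acyclic,
form a multiplicative set of homogeneous elements, each of which commutes with
every homogeneous element up to a nonzero scalar. Such a set satisfies the Ore
conditions on both sides.

\begin{definition}[{\cite[Definition 3.3]{LinP}}]
The semi-derived Ringel-Hall algebra $\SDH$ is the localization of $\ch(\cc)/J$
at this set.
\end{definition}

The \emph{quantum torus} $\T=\T^{ac}_{\Z/t}(\ca)$ is the $\Q$-algebra with basis
$K_\alpha$, $\alpha\in\Gamma$, and product
\[
K_\alpha\diamond K_\beta
=\langle(1+\sigma)\alpha,\beta\rangle^{-1}K_{\alpha+\beta}.
\]
The classes $b(K)$ of acyclic complexes form a monoid that generates the group
$\Gamma$, and $e(K,K')=\langle(1+\sigma)b(K),b(K')\rangle$. So $\T$ is obtained,
as in \cite[Section 3.2]{LinP}, by twisting the algebra of this monoid by
$e^{-1}$ and inverting its basis elements.\footnote{In \cite{LinP} the torus is
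also described by the Grothendieck group of acyclic complexes. That group maps
onto $\Gamma$ by $b$, and both actions in Definition \ref{def extended} factor
through this map. The two descriptions therefore give the same tensor product.}
By \eqref{eq normal}, the assignment $K_{b(K)}\mapsto[K]$ extends to a
homomorphism $\T\to\SDH$.

\begin{lemma}\label{lem span}
The elements $[X]$, $X\in\cg$, generate $\SDH$ as a left $\T$-module.
\end{lemma}

\begin{proof}
The localization is spanned by the fractions $[K]^{-1}\diamond[M]$. For
$K'=\Cone(1_{\im d_M})$ we have $[M]=[K'\oplus H(M)]$ modulo $J$. By
\eqref{eq normal}, this is a scalar multiple of $[K']\diamond[H(M)]$.
\end{proof}

\section{Derived Hall algebras in odd period}\label{sec derived}

We use the derived Hall algebra of Xu and Chen \cite{XC} in the normalization of
\cite[Section 4]{LinP}. Thus $\DHt$ is the $\Q(v)$-space with one basis element
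$Z_M$ for each isomorphism class of $\cd$, with unit $Z_0$ and product
\[
Z_MZ_N=\frac1{\sqrt{\{M,N\}}}\sum_{w\in\Hom_\cd(M,N[1])}Z_{L_w},
\]
where $N\to L_w\to M\xrightarrow{w}N[1]$ is a triangle. Its associativity will
be recovered in the proof of Proposition \ref{prop factor}. By Lemma
\ref{lem formal}, and because $H$ is a functor on $\cd$, the basis is indexed by
$\Iso(\cg)$. Put $Z_A^{[i]}=Z_{U_{A,i}}$.

The following lemma is needed only to see that the formulas of Theorem
\ref{thm main} determine the embedding. The induction is a standard one; compare
\cite{GP} and \cite[Lemma 3.4]{CDX}.

\begin{lemma}\label{lem generate}
The elements $Z_A^{[i]}$, for $A\in\ca$ and $i\in\Z/t$, generate $\DHt$.
\end{lemma}

\begin{proof}
We obtain $Z_X$, for $X\in\cg$, by induction on $|\End_\cd(X)|$. If $X$ is not a
stalk complex, write $X=M\oplus N$ with $M,N\in\cg$ nonzero. Then
\[
Z_X=\sqrt{\{M,N\}}\,Z_MZ_N-\sum_{w\neq0}Z_{L_w}.
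\]
Both $M$ and $N$ have fewer endomorphisms than $X$. For $w\ne0$, the long exact
sequences of the triangle give
$|\End_\cd(L_w)|\le|\Hom_\cd(X,L_w)|<|\End_\cd(X)|$. The second inequality is
strict because $1_M$ does not lift to $L_w$.
\end{proof}

\section{Main result}\label{sec main}

\subsection{The extended algebra}

The \emph{extended quantum torus} $\Te=\T^{ac}_{\Z/t,\frac12}(\ca)$ of
\cite[Section 5.1]{LinP} is built like $\T$, but over $\mathbb R$ and with the
fourth root of the twist. It has a basis $T_\alpha$, $\alpha\in\Gamma$, with
\begin{equation}\label{eq torus}
T_\alpha\diamond T_\beta
=\langle(1+\sigma)\alpha,\beta\rangle^{-1/4}\,T_{\alpha+\beta},
\end{equation}
and it receives the homomorphism $\T\to\Te$, $K_\alpha\mapsto T_{2\alpha}$. We
do not need this map to be injective, so $K_0(\ca)$ may have torsion.

In the notation of \cite{LinP}, $\sqrt{[K]}=T_{b(K)}$. For $a\in K_0(\ca)$, let
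$a_i\in\Gamma$ be $a$ placed in degree $i$. The element $\sqrt{K_{a,i}}$ of
\cite{LinP} is $T_{a_i}$: its defining formula is the identity
$T_\alpha=\langle(1+\sigma)\alpha,\beta\rangle^{-1/4}\,
T_{\alpha+\beta}\diamond T_\beta^{-1}$
for $\alpha=a_i$ and $\beta=\wh B_i$, where $a=\wh A-\wh B$. When $t=1$ the
index $i$ is dropped everywhere.

\begin{definition}[{\cite[Definition 5.3]{LinP}}]\label{def extended}
The extended semi-derived Ringel-Hall algebra is $\SDHe=\Te\otimes_\T\SDH$, with
the product
\[
(x\otimes[M])\diamond(T_\beta\otimes[N])
=\sqrt{\frac{\langle\sigma\beta,\wh M\rangle}{\langle\wh M,\beta\rangle}}\;
(x\diamond T_\beta)\otimes([M]\diamond[N]).
\]
\end{definition}

For $\beta=b(K)-b(K')$, Proposition \ref{prop acyclic} shows that the fraction
under the root equals $\frac{e(K,M)\,e(M,K')}{e(M,K)\,e(K',M)}$, which is how it
appears in \cite{LinP}.

By $(1+\sigma)s=2$ and \eqref{eq omega}, two special cases of \eqref{eq torus}
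are
\begin{equation}\label{eq commute}
T_{s\alpha}\diamond T_\beta
=\frac{T_{s\alpha+\beta}}{\sqrt{\langle\alpha,\beta\rangle}},\qquad
T_\beta\diamond T_{s\alpha}
=\frac{T_{s\alpha+\beta}}{\sqrt{\langle\sigma\beta,\alpha\rangle}}.
\end{equation}

\subsection{Factorization and embedding}

Let $\Te\otimes_{\Q(v)}\DHt$ be the ordinary tensor product of algebras, in
which the two factors commute.

\begin{proposition}\label{prop factor}
There is an isomorphism of algebras
\[
\Phi\colon\SDHe\longrightarrow\Te\otimes_{\Q(v)}\DHt,\qquad
x\otimes[M]\longmapsto(x\diamond T_{s\wh M})\otimes Z_M.
\]
\end{proposition}

\begin{proof}
Define a linear map $\phi$ on $\ch(\cc)$ by $\phi([M])=T_{s\wh M}\otimes Z_M$.
We have $L_\xi\cong L_{\delta(\xi)}$ in $\cd$. Using in turn the surjectivity of
$\delta$, formula \eqref{eq count} and the first identity in \eqref{eq commute},
we find
\begin{align*}
\phi([M]\diamond[N])
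&=\frac{|\Ker\delta|}{|\Hom_\cc(M,N)|}\;
  T_{s\wh M+s\wh N}\otimes\sum_{w\in\Hom_\cd(M,N[1])}Z_{L_w}\\
&=\frac{T_{s\wh M+s\wh N}}{\omega(\wh M,\wh N)}\otimes Z_MZ_N
 =\phi([M])\,\phi([N]).
\end{align*}
Since $\ch(\cc)$ and $\Te$ are associative and each $T_\alpha$ is invertible,
applying $\phi$ to a triple product shows that $\DHt$ is associative.

By \eqref{eq class} and Lemma \ref{lem formal}, $\phi([M])$ depends only on
$H(M)$ and $b(M)$. Hence $\phi(J)=0$. For acyclic $K$, the element
$\phi([K])=T_{2b(K)}\otimes1$ is invertible. So $\phi$ induces a homomorphism on
$\SDH$, which sends the image of $K_\alpha\in\T$ to $T_{2\alpha}\otimes1$.
Therefore $\Phi(x\otimes y)=(x\otimes1)\,\phi(y)$ is a well-defined map of left
$\Te$-modules.

The elements $1\otimes[X]$, for $[X]\in\Iso(\cg)$, generate the source by Lemma
\ref{lem span}. Their images $T_{s\wh X}\otimes Z_X$ form a $\Te$-basis of the
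target. Hence $\Phi$ is bijective. Finally, \eqref{eq commute} gives
\[
\phi([M])\,(T_\beta\otimes1)
=\sqrt{\frac{\langle\sigma\beta,\wh M\rangle}{\langle\wh M,\beta\rangle}}\;
(T_\beta\otimes1)\,\phi([M]).
\]
So the product of the target, transported by $\Phi^{-1}$, is exactly the product
of Definition \ref{def extended}.
\end{proof}

\begin{theorem}[{Lin--Peng \cite[Theorem 5.6]{LinP}}]\label{thm main}
For every odd $t>0$ there is a unique algebra homomorphism
$\iota_t\colon\DHt\to\SDHe$ such that, for all $A\in\ca$ and $i\in\Z/t$,
\[
\iota_1(Z_A)=\frac1{\sqrt{\langle\wh A,\wh A\rangle}}\sqrt{K_{-\wh A}}\otimes U_A
\]
when $t=1$, and
\[
\iota_t(Z_A^{[i]})=\frac1{\sqrt[4]{\langle\wh A,\wh A\rangle}}
\sqrt{K_{-\wh A,i+1}}\diamond\sqrt{K_{\wh A,i+2}}\diamond\dots\diamond
\sqrt{K_{-\wh A,i+t}}\otimes U_{A,i},
\]
with alternating signs, when $t>1$. This homomorphism is injective.
\end{theorem}

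\begin{proof}
Uniqueness follows from Lemma \ref{lem generate}. By Proposition
\ref{prop factor}, $\iota_t(z)=\Phi^{-1}(1\otimes z)$ is an injective
homomorphism, and
\[
\iota_t(Z_M)=T_{s\wh M}^{-1}\otimes[M]\qquad\text{for every }M\in\cc.
\]
It remains to write this out for $M=U_{A,i}$. Put $a=\wh A$, so that
$\wh M=a_i$. Since $\sigma a_j=a_{j-1}$, we have
$-sa_i=\sum_{j=1}^t(-1)^ja_{i+j}$ and
$\langle a_i,sa_i\rangle=\langle a,a\rangle$. By \eqref{eq commute},
\[
T_{sa_i}^{-1}=\langle a,a\rangle^{-1/2}\,T_{-sa_i}.
\]
For $t=1$ this is the required formula. For $t>1$ and $1\le j<l\le t$, the
number $\langle(1+\sigma)a_{i+j},a_{i+l}\rangle$ is $1$ unless $(j,l)=(1,t)$,
when it is $\langle a,a\rangle$. So \eqref{eq torus} gives
\[
T_{-a_{i+1}}\diamond T_{a_{i+2}}\diamond\dots\diamond T_{-a_{i+t}}
=\langle a,a\rangle^{-1/4}\,T_{-sa_i}
=\langle a,a\rangle^{1/4}\,T_{sa_i}^{-1},
\]
which is the required formula in this case.
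\end{proof}

\end{document}
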